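\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{main}{Main Result}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathcal P}
\newcommand{\V}{\mathbf V_{\PP}}
\newcommand{\good}{\mathrm G}
\newcommand{\bad}{\mathrm B}

\title{A short proof that the capacity of a channel with memory\\ cannot be approximated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf
Elkouss and P\'erez-Garc\'ia proved that no algorithm approximates to within $1/5$ the capacity of information stable finite state machine channels with $10$ input symbols, $62$ states and binary output. We give a short proof by a direct reduction from Post's correspondence problem. Our channel has a noiseless mode and a useless mode, and the sender can make the noiseless mode likely exactly when the correspondence problem has a solution. The analysis comes down to a two-state Markov chain and uses no theorem about probabilistic automata. It needs only $9$ input symbols and $15$ states, and it excludes every precision smaller than $1/2$, which is optimal.
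}

\section*{Introduction}

The capacity of a noisy channel is the highest rate at which it can carry information with vanishing error. For a memoryless channel, Shannon's formula \cite{Shannon} expresses it as a finite optimization problem, which the Blahut--Arimoto algorithm solves to any precision \cite{Blahut,Arimoto}. Capacity formulas also exist for channels with memory \cite{Dobrushin,VerduHan}, but they involve a limit over arbitrarily many uses of the channel.

Elkouss and P\'erez-Garc\'ia \cite{EPG} showed that no algorithm can even estimate this limit for finite state machine channels (FSMCs). Their proof has four stages. It starts from Hirvensalo's undecidability theorem for small probabilistic automata \cite{Hirvensalo}, which rests on Post's correspondence problem (PCP) with seven pairs of words \cite{MS}. It turns a threshold into a gap with a construction of Gimbert and Oualhadj \cite{GO}. It adds reset and freeze symbols and proves that the capacity equals the value of the automaton. Finally, it obtains information stability from a concentration argument.

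We know of no simpler proof in the later literature. Agarwal \cite{Agarwal} uses the theorem as a black box. Boche, Schaefer and Poor \cite{BSP} prove uncomputability in a different model, where the channel is specified by computable real numbers. Majumdar \cite{Majumdar} considers an exact threshold problem for the feedback capacity.

Here we go from PCP to the channel in one step. Apart from textbook probability and information theory, the only result we use is the undecidability of PCP with seven pairs, the same combinatorial fact that underlies the original proof.

\section*{Results}

\subsection*{Notation and main statements}

We work in the setting of \cite{EPG}. An FSMC that receives the symbol $x$ in state $s'$ emits a bit $y$ with probability $p(y|x,s')$ and, independently, moves to state $s$ with probability $p(s|x,s')$. All these probabilities are rational. The initial state $s_0$ is fixed, and both parties know it.

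\begin{main}\label{main1}
Fix $0\le\delta<1/2$. No algorithm takes an information stable FSMC with $9$ input symbols and $15$ states and returns a rational number within $\delta$ of its capacity.
\end{main}

This follows from a statement about a decision problem.

\begin{main}\label{main2}
Fix a rational $\lambda\in(0,1]$. There is an explicit family $\mathcal S_\lambda$ of information stable FSMCs with $9$ input symbols and $15$ states, each of capacity either equal to $1$ or at most $\lambda/2$, for which it is undecidable which alternative holds.
\end{main}

Both results also hold for any larger numbers of input symbols and states. With $10$ input symbols, $62$ states and $\delta=1/5$ they give the two main results of \cite{EPG}, since $1\ge\lambda$. The range of $\delta$ cannot be enlarged, because the answer $1/2$ is always within $1/2$ of the capacity.

\subsection*{Proof sketch}

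An instance of PCP assigns two integers $a,b$ to each word, and asks whether some word has $a=b$. For integers, $1+2ab>a^2+b^2$ holds exactly when $a=b$.

Like a Gilbert--Elliott channel \cite{Gilbert,Elliott}, our channel has a good mode and a bad mode. The sender can try to change the mode by submitting a list of words. The probability of passing from bad to good is proportional to the product of the numbers $1+2ab$ over the list, times a small constant $\beta$. The probability of passing from good to bad is proportional to the product of the numbers $a^2+b^2$. If there is no solution, the good mode therefore never has probability above $\beta$. If there is one, a list of many copies of it makes the first transition far more likely than the second, and submitting this list repeatedly makes the good mode almost certain.

The channel starts in an extra state, where it is a binary symmetric channel of small capacity $c\ge\beta$, and it stays there until the sender chooses to leave. Without a solution, leaving does not pay and the capacity is $c$. With a solution, a fixed preamble followed by uncoded bits achieves capacity $1$.

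\subsection*{Formal statements of the main results}

An algorithm is a Turing machine. Its input is the table of the numbers $p(y|x,s')$ and $p(s|x,s')$, with numerators and denominators written in binary. Main Result~\ref{main2} says that no machine halts on the table of every channel in $\mathcal S_\lambda$ and reports correctly whether the capacity is $1$. Nothing is required of the machine on other inputs. Main Result~\ref{main1} is understood in the same way.

\section*{Discussion}

Several ingredients of the proof are known. The encoding of word pairs by integer matrices follows Paterson \cite{Paterson}, and its extension to quadratic monomials, which gives access to $(a-b)^2$, is due to Claus \cite{Claus} and to Blondel and Canterini \cite{BC}. Rote \cite{RoteSurvey,RoteFixed} gives a detailed history. Creating a gap by letting two very rare events compete goes back to Freivalds \cite{Freivalds} and to Condon and Lipton \cite{CL}. Repeating a word to magnify a ratio of weights appears in \cite{BT,GO,BigO}, and two copies of an automaton with two kinds of separator appear in \cite{GO}. From \cite{EPG} we take the use of a hidden state to choose between a noiseless and a useless channel, the entropy bound obtained by conditioning on that state, and the input process made of growing blocks.

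The simplification comes from two choices. First, the integer weights serve directly as the switching probabilities of a two-state chain. Only their ratio matters, so division by a common constant is all the normalization they need. This replaces the construction of a probabilistic automaton with a threshold, the change of threshold, and the infinite products and zeta function estimate of the amplification step. Second, the extra initial state makes the optimal way of using the channel either memoryless or asymptotically noiseless. This removes the reset and freeze symbols, the general identity between capacity and value, and the use of Hoeffding's inequality.

The seven-pair theorem serves only to bound the input alphabet. An instance with $k$ pairs gives $k+2$ input symbols and $15$ states, so Post's original theorem \cite{Post} suffices if the alphabet may grow. Neary's five-pair theorem \cite{Neary} (see \cite{RoteFixed} for a correction to its proof) lowers the number of input symbols to $7$.

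\section*{Methods}

\subsection*{Notation}

Logarithms are in base $2$, and $h$ is the binary entropy function. We write $|z|$ for the length of a word and $\|v\|$ for the sum of the entries of a nonnegative vector. The first $n$ inputs, outputs and states after $s_0$ are $X^n$, $Y^n$ and $S^n$, so that
\begin{equation}\label{eq:law}
P(y^n,s^n|x^n)=\prod_{t=1}^n p(y_t|x_t,s_{t-1})\,p(s_t|x_t,s_{t-1}).
\end{equation}
The capacity $C$ is the supremum of the numbers $R$ such that, for every $\eta>0$ and all large $n$, some code of length $n$ has rate at least $R-\eta$ and error probability at most $\eta$. Put
\[
C_n=\frac1n\max_{X^n}I(X^n;Y^n),\qquad
\imath_n=\log\frac{P(Y^n|X^n)}{P(Y^n)}=\log\frac{P(X^n|Y^n)}{P(X^n)}.
\]
Then $\mathbb E\,\imath_n=I(X^n;Y^n)$. The output is binary, so $C_n\le1$, and Fano's inequality gives $C\le\liminf C_n$. A channel is \emph{information stable} if there is an input process $X_1,X_2,\dots$ for which $\imath_n/(nC_n)\to1$ in probability.

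\subsection*{Post's correspondence problem}

An \emph{instance} $\PP$ is a list of $k\ge2$ pairs $(u_1,v_1),\dots,(u_k,v_k)$ of words over the digits $\{1,2\}$.

\begin{theorem}[Matiyasevich and S\'enizergues \cite{MS}]\label{th:pcp}
For instances with $k=7$, it is undecidable whether $u_{i_1}\cdots u_{i_\ell}=v_{i_1}\cdots v_{i_\ell}$ for some nonempty sequence of indices $i_1,\dots,i_\ell$.
\end{theorem}

For a possibly empty word $w=i_1\cdots i_\ell$ over $\{1,\dots,k\}$, let $a(w)$ and $b(w)$ be the integers with decimal expansions
\[
u_1u_{i_1}\cdots u_{i_\ell}\qquad\text{and}\qquad v_1v_{i_1}\cdots v_{i_\ell},
\]
an empty expansion being read as $0$. Call $\PP$ \emph{solvable} if $a(w)=b(w)$ for some $w$. The digit $0$ does not occur, so this means that some sequence as in Theorem~\ref{th:pcp} begins with the index $1$. Solvability is undecidable for $k=7$: otherwise we could contradict Theorem~\ref{th:pcp} by trying each of the seven pairs in the first position.

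Writing $a=a(w)$ and $b=b(w)$, define
\[
m(w)=(1,a,b,a^2,ab,b^2)^T,\qquad f_\bad(w)=1+2ab,\qquad f_\good(w)=a^2+b^2 .
\]
Since $f_\bad-f_\good=1-(a-b)^2$ and $a,b$ are integers,
\begin{equation}\label{eq:test}
f_\bad(w)>f_\good(w)\iff a(w)=b(w).
\end{equation}
Appending the letter $i$ to $w$ replaces $a$ by $10^{|u_i|}a+u_i$ and $b$ by $10^{|v_i|}b+v_i$, where $u_i,v_i$ are read as numbers. Expanding the six monomials gives a $6\times6$ matrix $M_i$ of nonnegative integers with $M_im(w)=m(wi)$ for all $w$. Let $m_0$ be the value of $m$ at the empty word, and set
\[
M_i^\bad=M_i^\good=M_i,\qquad M_\#^\bad=m_0\,(1,0,0,0,2,0),\qquad M_\#^\good=m_0\,(0,0,0,1,0,1).
\]
For $\sigma\in\{\good,\bad\}$, these nonnegative $6\times6$ matrices satisfy
\begin{equation}\label{eq:action}
M_i^\sigma\,m(w)=m(wi),\qquad M_\#^\sigma\,m(w)=f_\sigma(w)\,m_0 .
\end{equation}
Let $K\ge1$ be the largest of their column sums.

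\subsection*{The family $\mathcal S_\lambda$ and the proof of the main results}

Given $\lambda$, fix rational numbers $\theta\in(0,1/2)$ and $\beta$ such that
\[
0<\beta\le c\le\lambda/2,\qquad\text{where } c=1-h(\theta).
\]
For example, $\theta=1/2-\lambda/4$ and $\beta=\lambda^2/8$ work, by Pinsker's inequality and the bound $h(\theta)\ge2\theta$.

\begin{definition}
The channel $\V$ has input alphabet $\{1,\dots,k,\#,\diamond\}$. Its $15$ states are $s_0$ and the pairs $(\sigma,j)$ of a \emph{mode} $\sigma\in\{\good,\bad\}$ and a \emph{register} $j\in\{0,\dots,6\}$.
\begin{itemize}
\item \emph{Output.} Let $\bar x=1$ if $x=1$, and $\bar x=0$ otherwise. On input $x$ the channel emits $\bar x$, flipped with probability $\theta$ in state $s_0$, with probability $0$ in mode $\good$, and with probability $1/2$ in mode $\bad$.
\item \emph{Transition on $x\ne\diamond$.} The states $s_0$ and $(\sigma,0)$ do not move. A state $(\sigma,j)$ with $j\ne0$ moves to $(\sigma,j')$ with probability $(M_x^\sigma)_{j'j}/K$ for $j'=1,\dots,6$, and to $(\sigma,0)$ with the remaining probability.
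\item \emph{Transition on $\diamond$.} From $s_0$ the channel enters mode $\bad$. If the register is $0$, the mode is kept. If the register is nonzero, mode $\good$ changes to $\bad$ with probability $1$, and mode $\bad$ changes to $\good$ with probability $\beta$. In all cases the new register is drawn independently from the distribution $m_0/\|m_0\|$ on $\{1,\dots,6\}$.
\end{itemize}
\end{definition}

The probabilities of $\V$ are rational, in product form, and computable from $\PP$. The following three statements are proved in the Supplementary Notes.

\begin{lemma}\label{lem:gap}
\textup{(i)} If $\PP$ is not solvable, every input word leads from $s_0$ to mode $\good$ with probability at most $\beta$.

\textup{(ii)} If $\PP$ is solvable, then for every $\eta>0$ there is an input word that leads from every state to mode $\good$ with probability at least $1-\eta$.
\end{lemma}

\begin{theorem}\label{th:cap}
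The capacity of $\V$ is $1$ if $\PP$ is solvable, and $c$ otherwise.
\end{theorem}

\begin{corollary}\label{cor:stable}
The channel $\V$ is information stable.
\end{corollary}

Now define
\[
\mathcal S_\lambda=\{\V:\PP\text{ has seven pairs}\}.
\]
Since $c\le\lambda/2$ and solvability is undecidable, Theorem~\ref{th:cap} and Corollary~\ref{cor:stable} give Main Result~\ref{main2}. For Main Result~\ref{main1}, choose $\lambda$ with $2\delta<1-\lambda/2$; for $\delta=1/5$ one can take $\lambda=1$. An estimate within $\delta$ of the capacity then exceeds $1/2+\lambda/4$ exactly when $\PP$ is solvable.

To obtain more input symbols, repeat a pair of $\PP$, which does not affect solvability. To obtain more states, add states that are never entered. Eight pairs and $47$ added states give exactly $10$ input symbols and $62$ states.

\section*{Supplementary Note 1: Proof of Theorem~\ref{th:cap}}

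Suppose that $\PP$ is not solvable. By \eqref{eq:law}, the outputs are independent given the inputs and the states. Fix an input word and a time $t$. If no $\diamond$ occurs before time $t$, then $S_{t-1}=s_0$ and the noise at time $t$ has entropy $h(\theta)=1-c$. Otherwise, by Lemma~\ref{lem:gap}(i), the state $S_{t-1}$ is in mode $\bad$ with probability at least $1-\beta\ge1-c$, and in that mode the noise has entropy $1$. Hence, for every input distribution,
\[
I(X^n;Y^n)\le n-H(Y^n|X^n,S^n)\le n-n(1-c)=nc .
\]
So $C_n\le c$ for all $n$, and $C\le c$. On the inputs $\{1,2\}$ the channel stays in $s_0$ and is a binary symmetric channel of capacity $c$. Therefore $C=C_n=c$.

Suppose that $\PP$ is solvable, and let $z$ be a word given by Lemma~\ref{lem:gap}(ii). Send $z$, followed by $n-|z|$ message bits written with the letters $1$ and $2$. These letters do not change the mode, so all the bits arrive intact with probability at least $1-\eta$. The rate tends to $1$ as $n\to\infty$, and $\eta$ is arbitrary. Therefore $C=1$. \qed

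\section*{Supplementary Note 2: Proof of Corollary~\ref{cor:stable}}

If $\PP$ is not solvable, take independent uniform inputs from $\{1,2\}$. Then $\imath_n$ is a sum of $n$ independent, identically distributed variables of mean $c=C_n>0$, and the law of large numbers applies.

If $\PP$ is solvable, let $z_\ell$ be a word given by Lemma~\ref{lem:gap}(ii) with $\eta=1/\ell$. For $\ell=1,2,\dots$ in turn, send $z_\ell$ and then a block of $\ell\,(|z_1|+\dots+|z_{\ell+1}|)$ independent uniform letters from $\{1,2\}$. Let $D_n$ be the set of times $t\le n$ at which a random letter is sent. If exactly $\ell\ge1$ blocks are complete at time $n$, then
\[
n-|D_n|\le|z_1|+\dots+|z_{\ell+1}|\le n/\ell ,
\]
so $n-|D_n|=o(n)$. For $t$ in block $\ell\ge2$ we have $\Pr[Y_t\ne\bar X_t]\le1/\ell$. Thus $H(X_t|Y_t)\le h(1/\ell)$, which tends to $0$ as $t\to\infty$.

The input $X^n$ is uniform on $2^{|D_n|}$ words. Hence $\imath_n=|D_n|+\log P(X^n|Y^n)\le n$, and
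\[
\mathbb E[n-\imath_n]=n-|D_n|+H(X^n|Y^n)\le n-|D_n|+\sum_{t\in D_n}H(X_t|Y_t)=o(n).
\]
By Markov's inequality, $\imath_n/n\to1$ in probability. Also $C_n\to1$, because $\mathbb E\,\imath_n/n\le C_n\le1$. So $\imath_n/(nC_n)\to1$ in probability. \qed

\section*{Supplementary Note 3: Proof of Lemma~\ref{lem:gap}}

Suppose that the channel has just read $\diamond$ and next reads $z\diamond$, where $z$ contains no $\diamond$. Call this a \emph{round}. Every such $z$ can be written as $z=w_1\#\cdots w_r\#\,w_{r+1}$, with $r\ge0$ and possibly empty words $w_\ell$ over $\{1,\dots,k\}$.

Given that the round starts in mode $\sigma$, the register starts with distribution $m_0/\|m_0\|$. Each letter $x$ of $z$ multiplies the vector of probabilities of the register values $1,\dots,6$ by $M^\sigma_x/K$. By \eqref{eq:action}, after $z$ this vector is
\[
\frac{m(w_{r+1})}{K^{|z|}\|m_0\|}\,\prod_{\ell=1}^r f_\sigma(w_\ell).
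\]
Put $\kappa=\|m(w_{r+1})\|/(K^{|z|}\|m_0\|)$, which is positive and does not depend on $\sigma$. The round changes $\bad$ to $\good$, and $\good$ to $\bad$, with respective probabilities
\[
p_z=\beta\kappa\prod_{\ell=1}^r f_\bad(w_\ell)\in(0,\beta],\qquad
q_z=\kappa\prod_{\ell=1}^r f_\good(w_\ell)\in[0,1].
\]
It therefore replaces the probability $g$ of mode $\good$ by
\begin{equation}\label{eq:chain}
g'=(1-q_z)\,g+p_z\,(1-g).
\end{equation}

(i) If $\PP$ is not solvable, \eqref{eq:test} gives $p_z\le\beta q_z$ for every $z$. So $g\le\beta$ implies
\[
g'\le(1-q_z)\beta+\beta q_z=\beta .
\]
Starting from $s_0$, we have $g=0$ up to and immediately after the first $\diamond$. From then on $g$ changes only at the end of a round. Hence $g\le\beta$ at all times.

(ii) Let $a(w)=b(w)$ and take $z=(w\#)^r$. By \eqref{eq:test},
\[
\frac{q_z}{p_z}=\frac1\beta\left(\frac{f_\good(w)}{f_\bad(w)}\right)^{r}\longrightarrow0\qquad(r\to\infty).
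\]
Fix $r$ so that $\pi=p_z/(p_z+q_z)>1-\eta$. Equation \eqref{eq:chain} reads $g'-\pi=(1-p_z-q_z)(g-\pi)$, and $0<p_z+q_z<2$. From any state, the word $\diamond(z\diamond)^N$ thus leads to mode $\good$ with probability at least $\pi-|1-p_z-q_z|^N$, which exceeds $1-\eta$ for large $N$. \qed

\end{document}
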